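\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\LARGE\bfseries Flow Resistance and Cyclic Connectivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The resistance and the flow resistance of a snark are the least numbers of edges whose removal leaves a $3$-edge colorable graph and a graph with a nowhere-zero $4$-flow, respectively. We show that a pair $(r,f)$ occurs as the values of these parameters if and only if $2\le r\le 2f$, and that every such pair is attained by a cyclically $6$-edge connected snark. This answers a question of Allie, M\'a\v{c}ajov\'a and \v{S}koviera at the largest cyclic connectivity for which snarks are known. We also construct cyclically $7$-edge connected graphs of minimum degree $3$ with arbitrarily large flow resistance. Hence the conjecture of Jaeger and Swart does not extend to graphs which are not cubic.
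\end{abstract}

\section{Introduction and main results}

A \emph{snark} is a $2$-connected cubic graph without a $3$-edge coloring. A graph is \emph{cyclically $k$-edge connected} if no edge cut with fewer than $k$ edges has a circuit on both sides. The \emph{resistance} $r(G)$ of a cubic graph $G$ is the least number of edges whose removal makes $G$ $3$-edge colorable. The \emph{flow resistance} $r_f(G)$ of any graph $G$ is the least number of edges whose removal leaves a graph with a nowhere-zero $4$-flow.

Fiol, Mazzuoccolo and Steffen \cite{FMS} conjectured that $r_f(G)\le r(G)$ for all snarks. Allie, M\'a\v{c}ajov\'a and \v{S}koviera disproved this in \cite{AMS1}, and showed in \cite{AMS2} that $r_f/r$ is unbounded on cyclically $4$-edge connected snarks. Recently, Mattiolo, Negrini and Pagani \cite{MNP} found cyclically $5$-edge connected snarks with resistance $2$ and arbitrarily large flow resistance. We reach cyclic connectivity $6$ and determine all pairs of values.

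Our two results are the following; they are proved as Theorem \ref{pairs} and Theorem \ref{seven}.

\begin{theorem}\label{main1}
Every snark $G$ satisfies $2\le r(G)\le 2r_f(G)$. Conversely, for all integers $r,f$ with $2\le r\le 2f$ there is a cyclically $6$-edge connected snark $G$ with $r(G)=r$ and $r_f(G)=f$.
\end{theorem}

\begin{theorem}\label{main2}
For every $f\ge1$ there is a cyclically $7$-edge connected graph $G$ with all degrees between $3$ and $15$ and with $r_f(G)\ge f$. In particular, $G$ has no nowhere-zero $4$-flow.
\end{theorem}

They bear on the following problem and conjecture.

\begin{problem}[\cite{AMS2}]\label{prob}
Does the ratio $r_f/r$ remain unbounded on snarks of cyclic connectivity greater than $4$?
\end{problem}

\begin{conjecture}[\cite{JS}]\label{js}
Every cyclically $7$-edge connected cubic graph has a nowhere-zero $4$-flow.
\end{conjecture}

Theorem \ref{main1} answers Problem \ref{prob} for connectivity $6$, the case left by \cite{MNP}. If Conjecture \ref{js} is true, no further case exists. Theorem \ref{main2} shows that Conjecture \ref{js} becomes false when ``cubic'' is weakened to ``of minimum degree at least $3$''. We have not seen this extension stated as a conjecture, and we do not decide Conjecture \ref{js} itself.

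Both proofs use Kochol's superposition. Superedges made from flower snarks are taken from \cite{K2}. The idea of placing the two terminals of a superedge inside two different Petersen subgraphs goes back to \cite{K1}.

\section{Definitions and proofs}

Graphs may have parallel edges but no loops. A \emph{multipole} may also have half-edges. For a set $X$ of vertices, $d_G(X)$ is the number of edges of $G$ with exactly one end in $X$; we do not require $X\subseteq V(G)$. We say that $X$ \emph{splits} $G$ if it contains some but not all vertices of $G$, and that $X$ \emph{contains a circuit} if it induces a subgraph with a circuit. An acyclic set of $n\geq 1$ vertices of a cubic graph is left by at least $n+2$ edges. Hence, if $G$ is cubic and cyclically $k$-edge connected and $X\subseteq V(G)$ splits $G$, then
\begin{equation}\label{cut}
d_G(X)\ge\min\{\,|X|+2,\ |V(G)-X|+2,\ k\,\}.
\end{equation}

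The \emph{colors} $1,2,3$ are the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$. A \emph{labeling} assigns an element of this group to every edge and half-edge. The \emph{excess} of a vertex is the sum of the labels around it, and the vertex is \emph{faulty} if its excess is nonzero. A \emph{flow} is a labeling without faulty vertices. In a cubic multipole, a nowhere-zero flow is the same as a $3$-edge coloring, which we call a \emph{coloring}.

By Tutte's theorem on group flows, $r_f(G)$ is the least number of zero edges in a flow on $G$. Steffen \cite{St} proved that $r(G)$ is also the least number of vertices whose removal makes $G$ $3$-edge colorable. Thus $r(G)$ is the least number of faulty vertices in a nowhere-zero labeling of $G$.

\begin{proposition}\label{nec}
Every snark $G$ satisfies $2\le r(G)\le 2r_f(G)$.
\end{proposition}

\pf The excesses of a labeling of $G$ sum to zero, so $r(G)\ne1$. If we change the zero labels of a flow into $1$, then only the ends of the changed edges can become faulty. \eop

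A triple of colors is \emph{rainbow} if its entries are distinct, that is, if its sum is zero. Two rainbow triples have the same \emph{orientation} if they differ by a cyclic shift. A triple of colors which is neither rainbow nor constant is an arrangement of $(\alpha,\beta,\beta)$ with $\alpha\neq\beta$, and its sum is $\alpha$.

\begin{definition}
The flower snark $J_7$ consists of the claws $Y_0,\dots,Y_6$, where $Y_i$ has center $z_i$ and leaves $v_i^1,v_i^2,v_i^3$, together with the edges $v_i^jv_{i+1}^j$ for $0\le i\le5$, $1\le j\le 3$, and $v_6^1v_0^1$, $v_6^2v_0^3$, $v_6^3v_0^2$. Let $F$ be the multipole obtained by deleting $z_0$ and $z_3$ and keeping their edges as half-edges. The three half-edges left by $z_0$ form one \emph{connector} of $F$ and those left by $z_3$ form the other.
\end{definition}

We use the known fact that $J_7$ is a cyclically $6$-edge connected snark of girth $6$, see \cite{I}. In a labeling of $F$, the two connector sums add up to the total excess of $F$.

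\begin{lemma}\label{F}
Let $\mathbf d,\mathbf d'$ be triples of colors.

(1) In every coloring of $F$ the two connectors have the same nonzero sum.

(2) If $\mathbf d,\mathbf d'$ are not constant and have the same nonzero sum, then $F$ has a coloring with these triples on its connectors.

(3) If $\mathbf d,\mathbf d'$ are rainbow, then $F$ has a flow with these triples on its connectors and with exactly one zero edge.
\end{lemma}

\pf If the common sum in (1) were zero, we would obtain a coloring of $J_7$.

The \emph{short chain} of $F$ consists of $Y_1,Y_2$ and the \emph{long chain} of $Y_4,Y_5,Y_6$. If the three edges of a claw carry the triple $\pi$, then the triple $\mathbf s$ on the edges entering the claw becomes $\mathbf s+\pi$ on the edges leaving it. Let $\{\alpha,\beta,\gamma\}=\{1,2,3\}$. By rainbow choices of $\pi$, a claw can turn a rainbow triple into each of its two other cyclic shifts. It can also turn $(\alpha,\beta,\beta)$ into $(\gamma,\alpha,\gamma)$ or $(\gamma,\gamma,\alpha)$. Consequently:

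(a) Both chains can turn a rainbow triple into any triple of the same orientation.

(b) An arrangement of $(\alpha,\beta,\beta)$ can be turned into any arrangement of $(\alpha,\beta,\beta)$ by the short chain, and into any arrangement of $(\alpha,\gamma,\gamma)$ by the long chain.

It remains to write each of $\mathbf d,\mathbf d'$ as a sum of two triples of colors, one for each chain, so that the chains can be completed. For (2) we use
$$(\alpha,\beta,\beta)=(\beta,\alpha,\gamma)+(\gamma,\gamma,\alpha)=(\beta,\gamma,\alpha)+(\gamma,\alpha,\gamma).$$
Thus each of $\mathbf d,\mathbf d'$ is the sum of a rainbow triple, whose orientation we may prescribe, and a triple with sum $\alpha$ which is not constant. If the two latter triples are arrangements of each other, we put them on the short chain, and otherwise on the long chain. This chain is completed by (b). We choose the orientations so that the other chain is completed by (a).

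For (3), write each of $\mathbf d,\mathbf d'$ as the sum of its two other cyclic shifts. Since two positions are exchanged between $Y_6$ and $Y_0$, exactly one chain has to reverse the orientation. The other chain is completed by (a). In the reversing chain we color all claws but the last as in (a). The last claw then has to exchange two entries of a rainbow triple $\mathbf s$, say $s_2$ and $s_3$. This is done by $\pi=(0,s_2+s_3,s_2+s_3)$. \eop

\begin{definition}
Let $B$ be a $2$-connected cubic graph. The cubic graph $B^*$ consists of the vertices of $B$ and of a copy $F_e$ of $F$ for every $e\in E(B)$, whose two connectors are assigned to the two ends of $e$. At every $v\in V(B)$, one half-edge of each of the three connectors is attached to $v$. The other six half-edges are glued to three edges, one between every two of these connectors.
\end{definition}

The three connector sums at $v\in V(B)$ add up to the excess of $v$. Hence a flow on $B^*$ \emph{projects} to a flow on $B$, which assigns to $e$ the common connector sum of $F_e$.

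\begin{lemma}\label{lift}
Let $\psi$ be a labeling of $B$ in which no vertex is incident with three equal nonzero labels. Then $B^*$ has a labeling with the same number of zero edges and the same faulty vertices as $\psi$.
\end{lemma}

\pf Let $\sigma_1,\sigma_2,\sigma_3$ be the labels at $v\in V(B)$. By assumption there is a rainbow triple $(t_1,t_2,t_3)$ with $t_i\ne\sigma_i$ for all $i$. For $\{i,j,k\}=\{1,2,3\}$, give the color $\sigma_i+t_i$ to the edge from $v$ to the $i$-th connector, and the color $t_k$ to the edge between the $i$-th and the $j$-th connector. The excess of $v$ is unchanged. The $i$-th connector receives $\sigma_i+t_i,t_j,t_k$, a triple which is not constant and has sum $\sigma_i$. Now complete every $F_e$ by Lemma \ref{F} (2) or (3). \eop

\begin{lemma}\label{six}
$B^*$ is cyclically $6$-edge connected.
\end{lemma}

\pf For $U\subseteq V(F)$, let $t(U)$ be the number of half-edges at $U$ and let $\varepsilon(U)$ be the number of edges of $F$ between $U$ and $V(F)-U$. The six half-edges are at distinct and pairwise non-adjacent vertices. Call $U$ \emph{minor} if $t(U)\le3$. A nonempty minor set misses at least five vertices of $J_7$, so by (\ref{cut})
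$$\varepsilon(U)+t(U)=d_{J_7}(U)\ge\min\{|U|+2,\,6\}.$$
It follows that $\varepsilon(U)\ge t(U)$. This is immediate if $t(U)\le2$ or $|U|\ge4$, and in the remaining case $U$ consists of three independent vertices. It follows in turn that $\varepsilon(U)\ge3$ if $|U|\ge3$.

Let $X\subseteq V(B^*)$ satisfy $d_{B^*}(X)\le5$. For every $e$, choose a minor set $U_e$ among $V(F_e)\cap X$ and $V(F_e)-X$. Since $\varepsilon(U_e)\ge t(U_e)$, moving $U_e$ to the other side does not increase the size of the cut. After all these moves, every $F_e$ lies on one side.

Suppose that both sides occur. As $B$ is bridgeless and connected, at least two vertices of $B$ are incident with edges $e$ of both kinds. At each of them the cut contains two of the edges between connectors and at least one edge at the vertex. Thus the cut has at least six edges, a contradiction. So, replacing $X$ by its complement if necessary, $U_e=V(F_e)\cap X$ for all $e$.

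Suppose that $X$ contains a circuit $C$. If $C$ meets two copies of $F$, then in each of them it contains a path between two vertices with half-edges. Hence $\varepsilon(U_e)\ge3$ for two edges $e$, which is impossible. Otherwise $C\subseteq F_e$ for one edge $e$, since every vertex of $B$ has at most one neighbor in $F_e$. Remove from $X$ first all sets $U_{e'}$ with $e'\ne e$ and then all vertices of $B$. No step increases the size of the cut. Therefore $d_{B^*}(X)\ge\varepsilon(U_e)+t(U_e)\ge6$, a contradiction. \eop

Next we construct the graphs $B$. We describe the Petersen graph $P$ as the circuit $o_0o_1\dots o_7$ with the chords $o_1o_5$, $o_3o_7$ and the further edges $o_8o_0$, $o_8o_4$, $o_9o_2$, $o_9o_6$, $o_8o_9$.

\begin{definition}
Let $I$ be the multipole obtained from $P$ by deleting $o_8$ and $o_9$. Its \emph{lower pair} consists of the half-edges at $o_0,o_4$ and its \emph{upper pair} of those at $o_2,o_6$.
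\end{definition}

This is the multipole of the dot product \cite{I}, and the first part of the next lemma is well known.

\begin{lemma}\label{I}
(1) In every coloring of $I$ both pairs are monochromatic, and every choice of their two colors occurs.

(2) $I$ has a nowhere-zero labeling with lower pair $(1,3)$, upper pair $(1,2)$ and exactly one faulty vertex, which is incident with the colors $3,3,1$.
\end{lemma}

\pf In a coloring the two pairs have the same sum. If it were nonzero, then $P$ would be colorable. By symmetry of the colors, the remaining claims follow from the table, in which the faulty vertex of the last row is $o_1$.
$$\begin{array}{c|c|c|c}
o_0o_1,\ o_1o_2,\ \dots,\ o_7o_0 & o_1o_5,\ o_3o_7 & \mbox{lower pair} & \mbox{upper pair}\\ \hline
1,2,1,2,1,2,1,2 & 3,3 & 3,3 & 3,3\\
2,3,1,3,2,3,1,3 & 1,2 & 1,1 & 2,2\\
3,3,2,1,2,3,1,2 & 1,3 & 1,3 & 1,2
\end{array}$$
\eop

\begin{definition}
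Let $2\le r\le 2f$. If $f\ge r$, set $m=0$ and $q=r$; otherwise set $m=r-f$ and $q=2f-r$. Let $T$ be a rooted tree which consists of $m$ pairs of \emph{twin} leaves adjacent to the root, and of $q$ further paths starting at the root. These paths are the \emph{legs}; they have $f-m$ edges in total. Thus $T$ has $2m+q=r$ leaves, and its root is not a leaf.

For every node $t$ of $T$ take a circuit $Z_t$, with one vertex for each of the joints and spokes which are to be attached to it below. Subdivide every edge of $Z_t$ twice and double the middle edge; we call the resulting digons \emph{spacers}.

For every edge of $T$ with child $t$ and parent $t'$, delete one of the reserved vertices from each of $Z_t$ and $Z_{t'}$ and insert a copy $I_t$ of $I$, called a \emph{joint}. Its lower pair is attached to the two loose ends in $Z_t$ and its upper pair to those in $Z_{t'}$. Finally, add an edge between reserved vertices of $Z_t$ and $Z_{t'}$ whenever $tt'$ is an edge of a leg or $t,t'$ are twins. These $f$ edges are the \emph{spokes}. The resulting graph is denoted by $B(r,f)$.
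\end{definition}

The graph $B(r,f)$ is cubic and remains connected when all spokes are deleted. Since $I$ is $2$-connected, every other edge also lies in a circuit. Hence $B(r,f)$ is $2$-connected. From now on $Z_t$ denotes what is left of the circuit, including its spacers.

\begin{theorem}\label{pairs}
$G=B(r,f)^*$ is a cyclically $6$-edge connected snark with $r(G)=r$ and $r_f(G)=f$.
\end{theorem}

\pf Put $B=B(r,f)$. By Lemma \ref{six} it suffices to prove four inequalities. In the labelings below, the two edges leaving a spacer always receive the same color, and its digon receives the other two.

\emph{1. $r_f(G)\le f$.} Give the label $0$ to all spokes and the color $1$ to all edges leaving spacers, and complete the joints by Lemma \ref{I} (1). This is a flow on $B$ with $f$ zero edges. Apply Lemma \ref{lift}.

\emph{2. $r_f(G)\ge f$.} Let $\psi$ be the projection of a flow on $G$. To each spoke $s$ we assign a joint $I_t$: for a spoke of a leg, $t$ is the child, and for a spoke between twins, $t$ is one of the twins. Then $s$ and the lower pair of $I_t$ form an edge cut of $B$. Let $E_s$ consist of $s$ and all edges incident with a vertex of $I_t$. If $\psi$ is nonzero on $E_s-s$, then $\psi(s)=0$ by Lemma \ref{I} (1). So $\psi(e)=0$ for some $e\in E_s$. By Lemma \ref{F} (1), the flow on $G$ vanishes on an edge incident with a vertex of $F_e$.

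Because of the spacers, edges in different sets $E_s$ have no common end. Hence the $f$ zero edges which we have found are distinct.

\emph{3. $r(G)\le r$.} Suppose first that $q\ne1$. The $q$ spoke ends divide the circuit of the root into sections. Color the sections so that consecutive ones differ, using a single color if $q=0$. At each spoke end give the spoke the third color, and use this color for all spokes of the same leg. The circuit of an inner node of a leg has two sections, which receive the two other colors. Color all spokes between twins with $3$. The circuit of a leaf receives one color, different from that of its spoke. All joints can be completed by Lemma \ref{I} (1). The faulty vertices are the $r$ spoke ends on the circuits of the leaves.

If $q=1$, then $m\ge1$. Choose a twin $t$ and label $I_t$ by Lemma \ref{I} (2). The joint $I_t$ and the spoke end divide $Z_t$ into two sections. They receive the colors $1$ and $3$, and the spoke receives $2$. In the same way the circuit of the root receives the colors $1$ and $2$, and its only spoke receives $3$. Everything else is colored as before. Now there is a faulty vertex in $I_t$ and none in $Z_t$, so again there are $r$ of them.

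In both cases every faulty vertex is incident with two different colors, and Lemma \ref{lift} applies.

\emph{4. $r(G)\ge r$.} Consider a nowhere-zero labeling of $G$. For a leaf $t$ with spoke $s$, let $W_t\subseteq V(G)$ consist of the vertices of $Z_t$ and $I_t$, and of the vertices of $F_e$ for all edges $e\ne s$ of $B$ incident with them. The sets $W_t$ are pairwise disjoint and do not meet the copies of $F$ belonging to spokes.

Suppose that $W_t$ has no faulty vertex. By Lemma \ref{F} (1), the connector sums form a coloring of $I_t$, so they agree on its lower pair. Summing over the vertices of $Z_t$, we see that the connector of $F_s$ at $Z_t$ has sum zero. By Lemma \ref{F} (1), $F_s$ contains a faulty vertex.

A spoke $s$ is charged in this way by two leaves only if they are twins. In that case both connectors of $F_s$ have sum zero. Then the total excess of $F_s$ is zero, and so $F_s$ contains at least two faulty vertices. Thus we obtain a different faulty vertex for each of the $r$ leaves. \eop

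We turn to Theorem \ref{main2}. Call a graph \emph{flowless} if it has no nowhere-zero flow. Let $xy$ be an edge of a graph $G$ and let $x',y'$ be distinct vertices of a graph $S$. To \emph{replace $xy$ by $S$} means to delete $xy$ and to identify $x$ with $x'$ and $y$ with $y'$.

\begin{lemma}\label{sum}
Let $G'$ arise from $G$ by replacing some edges by flowless graphs. Then $r_f(G')\ge r_f(G)$. If $G$ and all inserted graphs are $3$-edge connected, then so is $G'$.
\end{lemma}

\pf Take a flow on $G'$, and let $S$ replace $xy$. The labels of the edges of $S$ have the same sum at $x$ as at $y$. Assigning this sum to $xy$, for every replaced edge, we obtain a flow on $G$. If the sum is zero, then the restriction to $S$ is a flow and so has a zero edge. This proves the first claim. A cut of $G'$ either splits an inserted graph or is a cut of $G$ without replaced edges, which proves the second. \eop

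\begin{definition}
A \emph{tripod} $(R;x,y,u)$ is a flowless $3$-edge connected graph $R$ with three distinct vertices $x,y,u$ such that
$$d_R(X)\ge 7-2\,|X\cap\{x,y\}|$$
for every $X\subseteq V(R)-u$ which contains a circuit. It is \emph{strict} if, in addition, $d_R(X)\ge4$ for every $X\subseteq V(R)-u$ with $x,y\in X$.
\end{definition}

The vertices $o_1,o_3,o_6$ of $P$ are independent and their removal leaves a tree. By (\ref{cut}) with $k=5$, a set which contains a circuit of $P$ and misses two non-adjacent vertices is left by at least five edges. Hence $(P;o_1,o_3,o_6)$ is a tripod, which we denote simply by $P$.

\begin{definition}
Let $(R_i;x_i,y_i,u_i)$, $i=1,2$, be tripods. The graph $K(R_1,R_2)$ is obtained from $P$ by replacing $o_1o_5$ by $R_1$ at $x_1,y_1$ and $o_3o_7$ by $R_2$ at $x_2,y_2$. We write $H=P-o_1o_5-o_3o_7$ for the remaining part of $P$.
\end{definition}

Observe that $H$ is $2$-edge connected and that $H-\{x_1,y_1,x_2,y_2\}$ is a tree.

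\begin{lemma}\label{K}
Let $K=K(R_1,R_2)$ and let $X\subseteq V(K)-\{u_1,u_2\}$ contain a circuit. Then $d_K(X)\ge7$, unless $V(H)\subseteq X$ and $d_{R_1}(X)=d_{R_2}(X)=3$.
\end{lemma}

\pf We have $d_K=d_H+d_{R_1}+d_{R_2}$, and $d_{R_i}(X)\ge3$ whenever $X$ meets $R_i$. If $X$ misses $x_1,y_1,x_2,y_2$, then the circuit lies in some $R_i$ and $d_{R_i}(X)\ge7$. So we may assume that $X$ contains $x_1$ or $y_1$. If $X$ also meets $R_2$, then $d_K(X)\ge6$, with equality only in the stated exception. Assume therefore that $X$ misses $R_2$.

If $x_1,y_1\in X$, then $d_H(X)=d_P(X)\ge4$ by (\ref{cut}), and we are done. Otherwise the circuit lies in $R_1$ or in $H$. In the first case $d_{R_1}(X)\ge5$ and $d_H(X)\ge2$. In the second case $X$ contains at least five and misses at least three vertices of $H$. Then $d_H(X)=d_P(X)-1\ge4$ by (\ref{cut}), and $d_{R_1}(X)\ge3$. \eop

\begin{lemma}\label{strict}
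There is a strict tripod $(R;x,y,u)$ with $42$ vertices and maximum degree $7$, in which $x$ and $y$ have degree $3$ and $u$ has degree $5$.
\end{lemma}

\pf Let $K=K(P_1,P_2)$, where $P_1,P_2$ are copies of the tripod $P$. Set $b=u_1$, $c=u_2$ and $u=x_2$. For $X\subseteq V(K)-u$ the following holds.

(a) If $X$ contains a circuit and $b\notin X$, then $d_K(X)\ge7$ for $c\notin X$, and $d_K(X)\ge5$ for $c\in X$.

(b) If $b,c\in X$, then $d_K(X)\ge4$.

The first claim of (a) follows from Lemma \ref{K}, as $u\in V(H)-X$. In the other claims $c\in X$, so $d_{P_2}(X)\ge3$. If $X$ meets $H$, then $d_H(X)\ge2$ and we are done. Suppose that $X$ misses $H$. In (a), the circuit then lies in $P_2-\{x_2,y_2\}$, so $d_{P_2}(X)\ge5$. In (b), the set $X$ also splits $P_1$.

Take a new copy of $P$ and write $a=o_0$, $b=o_8$, $c=o_4$, $x=o_2$. Replace its edge $bc$ by $K$ at the vertices $b,c$ of $K$. Replace its edge $ab$ by a tripod $(S;a,y,b)$ isomorphic to $P$. Call the result $R$, and put $L=P-ab-bc$. By Lemma \ref{sum}, $R$ is flowless and $3$-edge connected. Its order and degrees are as stated.

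Let $X\subseteq V(R)-u$ contain a circuit, and write $[v]=1$ if $v\in X$ and $[v]=0$ otherwise. Set
$$\lambda=d_L(X)+2[x],\qquad \mu=d_S(X)+2[y],\qquad \nu=d_K(X).$$
We must show $\lambda+\mu+\nu\ge7$. The graph $L$ is connected and $L-b$ is $2$-edge connected. A set which meets one of these two graphs either splits it or contains $x$. Hence $\lambda\ge1$ if $b\in X$, and $\lambda\ge2$ if $a\in X$ or $c\in X$.

\emph{Case 1.} $b\in X$. Then $\nu\ge3$. If $X$ splits $S$, then $\mu\ge3$ and $\lambda\ge1$. Otherwise $a,y\in X$, so $\mu\ge2$ and $\lambda\ge2$.

\emph{Case 2.} $b\notin X$. Then the circuit lies in $S$, in $K$ or in $L$. If it lies in $S$, then $\mu\ge7-2[a]$ since $S$ is a tripod, and $\lambda\ge2[a]$. If it lies in $K$, then $\nu\ge7-2[c]$ by (a), and $\lambda\ge2[c]$. Let it lie in $L$. We have $d_L(X)=d_P(X)-[a]-[c]$, $\mu\ge3[a]$ and $\nu\ge3[c]$. Therefore
$$\lambda+\mu+\nu\ge d_P(X)+2j,\qquad\mbox{where } j=[a]+[c]+[x].$$
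Since $P-\{a,b,c,x\}$ is a tree, $j\ge1$. If $j\ge2$, we use $d_P(X)\ge3$. If $j=1$, then $X$ misses three vertices of $P$ and $d_P(X)\ge5$ by (\ref{cut}).

Thus $R$ is a tripod. For strictness, let $x,y\in X$ and $u\notin X$. If $b\notin X$, then $X$ splits $S$ and $L$. If $b\in X$ and $c\notin X$, then $X$ splits $K$ and $L$. In both cases $d_R(X)\ge3+1$. If $b,c\in X$, apply (b). \eop

\begin{theorem}\label{seven}
Let $B$ be a $3$-edge connected cubic graph and let $Q=K(R,P)$, where $R$ is the tripod of Lemma \ref{strict}. Let $G$ arise from $B$ by replacing every edge by a copy of $Q$ at $u_1,u_2$. Then $G$ is cyclically $7$-edge connected, its degrees lie between $3$ and $15$, and $r_f(G)\ge r_f(B)$.
\end{theorem}

\pf By Lemma \ref{sum}, $Q$ is flowless and $3$-edge connected, and $r_f(G)\ge r_f(B)$. In $Q$, the vertices $u_1,u_2$ have degrees $5$ and $3$, and all other degrees lie between $3$ and $7$. This gives the bounds on the degrees of $G$.

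Suppose that both $X\subseteq V(G)$ and its complement contain a circuit. If $X$ splits $B$, then it splits at least three copies of $Q$, so $d_G(X)\ge9$. Otherwise we may assume that $X$ misses $V(B)$. Then $X$ contains a circuit of some copy of $Q$ and misses $u_1,u_2$ in that copy. Since $R$ is strict, the exception in Lemma \ref{K} does not occur. Hence $d_G(X)\ge7$. \eop

Proposition \ref{nec} and Theorem \ref{pairs} give Theorem \ref{main1}. Theorem \ref{main2} follows by applying Theorem \ref{seven} to the snark $B(2,f)^*$. As $Q$ has $58$ vertices, the choice $B=P$ yields the following.

\begin{corollary}
There is a cyclically $7$-edge connected graph with $850$ vertices and minimum degree $3$ which has no nowhere-zero $4$-flow.
\end{corollary}

The \emph{oddness} of a snark is the least number of odd circuits in a $2$-factor. Its \emph{coloring defect} is the least number of edges left uncovered by three perfect matchings. Cyclically $5$-edge connected snarks with oddness $2$ and arbitrarily large defect were constructed in \cite{KMNS}.

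\begin{corollary}
For every $f\ge1$ there is a cyclically $6$-edge connected snark with oddness $2$ and coloring defect at least $f$.
\end{corollary}

\pf Let $G=B(2,f)^*$. A snark with resistance $2$ has oddness $2$, see \cite{St}. Let $M_1,M_2,M_3$ be perfect matchings of $G$. The complements of $M_1$ and $M_2$ are the two coordinates of a flow which vanishes exactly on $M_1\cap M_2$. Hence $|M_1\cap M_2|\ge f$. Since $|M_1|+|M_2|+|M_3|=|E(G)|$, at least $f$ edges are uncovered. \eop

\end{document}
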